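\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{conj}[teo]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{oss}[teo]{Remark}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\tr}{\mathrm{tr}}

\title[Effective b-semiampleness]{Effective b-semiampleness for fibrations with smooth total space}
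\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f\colon X\to Z$ be a fibration from a smooth projective variety whose canonical class is relatively torsion, with discriminant $B_Z$ and moduli part $M_Z$. Prokhorov and Shokurov conjectured that a uniform multiple of the moduli part is base-point-free on a model of $Z$, and Floris reduced their conjecture to the case where $Z$ is a curve. We give an explicit integer $m$, depending only on the middle Betti number of the canonical cover of the fibre, such that $mM_Z$ is base-point-free when $Z$ is a curve and every fibre has either canonical singularities or simple normal crossings. For an arbitrary base and arbitrary singular fibres we prove that $m(B_Z+M_Z)$ has a non-zero section. The fibres may have any dimension and are not assumed to lie in a bounded family.
\end{abstract}

\maketitle

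\section{Introduction}

Let $f\colon (X,B)\to Z$ be an lc-trivial fibration with general fibre $F$, and let $r$ be the torsion order of $(K_X+B)|_F$. The canonical bundle formula reads
\begin{equation}\label{cbf}
K_X+B+\frac1r(\varphi)=f^*(K_Z+B_Z+M_Z).
\end{equation}
The discriminant $B_Z$ records the log canonical thresholds of the fibres, and the moduli part $M_Z$ records how the fibres vary. For elliptic surfaces Kodaira showed that $12M_Z$ is the pull-back of $\OO_{\PP^1}(1)$ by the $j$-invariant. Thus one and the same multiple is free for all elliptic surfaces. The following conjecture asks for such a multiple in every dimension. We take $B$ effective on $F$.

\begin{conj}[EbS$(k)$, {\cite[Conjecture 7.13.3]{PS}}]\label{ebs}
Given $d$ and $r$, there is an integer $m>0$ such that, whenever $\dim F=d$ and $\dim Z=k$, the divisor $mM_{Z'}$ is base-point-free on a sufficiently high birational model $Z'$ of $Z$.
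\end{conj}

Floris \cite{Flo} proved that EbS$(1)$ implies EbS$(k)$ for all $k$. She also settled the klt case with $M_Z\equiv0$, with the multiple
\[
m(b)=\operatorname{lcm}\{j\mid \phi(j)\le b\}.
\]
Here $\phi$ is the Euler function and $b$ is the middle Betti number of a smooth model of the canonical cover of $F$.

Bakker, Filipazzi, Mauri and Tsimerman \cite{BFMT} have since proved that the moduli part is b-semiample; see also \cite{HLS}. Their theorem gives a uniform multiple for fibres in a given bounded family. Conjecture \ref{ebs} is known for $d=1$ \cite{PS} and $d=2$ \cite{Fil,ABB,EFGMS}, and for $d=3$ when $f$ factors through fibrations of smaller relative dimension \cite{FX}. It is also known for abelian fibres, and for primitive symplectic fibres of bounded second Betti number \cite[Theorem C]{EFGMS}; as in \cite{Fuj}, the proof uses Hermitian symmetric period domains. A uniform bound for the denominators of $M_Z$ and the effective Iitaka fibration theorem are the subject of the recent preprint \cite{OAI}.

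None of these results produces sections of a uniform multiple of $M_Z$ for general strict Calabi--Yau fibres. Their period domains are not Hermitian symmetric, and they are not known to be bounded, even in dimension three. Bounded denominators do not suffice, because the genus of $Z$ may be large compared with $\deg M_Z$. Our results apply to such fibres. In the whole paper
\[
m=(b^2+2)\,m(b).
\]

\begin{teo}\label{free}
Let $f\colon X\to Z$ be a klt-trivial fibration with $B=0$, where $X$ is smooth and projective and $Z$ is a curve. Assume that every fibre either has canonical singularities or is a reduced simple normal crossing divisor. Then $mM_Z$ is base-point-free.
\end{teo}

This covers, for instance, Lefschetz fibrations of relative dimension at least two and projective Kulikov models. It is a special case of the next theorem, which has no hypothesis on the fibres and addresses the effective non-vanishing problem considered in \cite{Flo}.

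\begin{teo}\label{nonvan}
Let $f\colon X\to Z$ be a klt-trivial fibration with $B=0$, where $X$ is smooth and projective. Then
\[
H^0\big(Z,\lfloor m(B_Z+M_Z)\rfloor\big)\ne0,
\]
and this linear system has no base point over which $f$ is smooth. In particular $H^0(Z,mM_Z)\neq0$ if $B_Z=0$.

If $Z$ is a curve, then $|mK_{X/Z}|\neq\emptyset$, and the linear system above has no base point whose fibre has canonical singularities or is reduced with simple normal crossings.
\end{teo}

K. Xu's preprint \cite{Xu} proves that the Hodge numbers of smooth projective threefolds with trivial canonical bundle and $h^1(\OO)=0$ are bounded. The other smooth threefolds with trivial canonical bundle have $b_3\le44$, by the Beauville--Bogomolov decomposition. This gives the following consequence, the only place where \cite{Xu} is used.

\begin{cor}
For fibres of dimension three, Theorems \ref{free} and \ref{nonvan} hold with an absolute constant in place of $m$.
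\end{cor}

We do not prove Conjecture \ref{ebs} in full. Singular total spaces and non-zero boundaries are not treated, freeness is obtained only at the fibres listed above, and for $d\geq4$ our multiple depends on $b$.

The proof takes place on the moduli space of the fibre. If $n$ is its dimension and $\lambda$ is the Hodge bundle, the Kodaira--Spencer isomorphism gives on a compactification
\[
K+D^0-A+N\sim(n+1)\lambda ,
\]
with $D^0$ reduced, $A\geq 0$ and $N$ nef. This is the algebraic form of the known lower bound for the Ricci curvature of the Weil--Petersson metric \cite{LS}. It does not involve the degree of the polarization, so one can try to apply effective freeness theorems, as is done for Shimura varieties in \cite{EFGMS}. There are two difficulties. The sections so obtained have poles along $A$, and we must show that these poles disappear on $Z$. Moreover the pair has negative coefficients, so the freeness theorems for log canonical pairs do not apply. We solve the first problem by comparing the deformations of a degeneration with its limit Hodge bundle. For the second we construct sections on one Baily--Borel stratum at a time and lift them, in the manner of the Poincar\'e--Eisenstein series of \cite{BB}.

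Section 2 collects known results. Section 3 reduces the theorems to a statement on the moduli space. Section 4 contains the Hodge theory and Section 5 the deformation theory. The proof is completed in Section 6.

\section{Notations, definitions and known results}

We work over $\CC$ and write $\DD$ for a small disc. A \emph{klt-trivial fibration with $B=0$} from a smooth projective variety $X$ is a surjective morphism $f\colon X\to Z$ with connected fibres of general dimension $d\geq1$, such that $Z$ is normal and $K_X$ is $\QQ$-linearly equivalent to a pull-back from $Z$. The divisors $B_Z$ and $M_Z$ in \eqref{cbf} are those of \cite{Amb}. The \emph{canonical cover} $\widetilde F\to F$ of a smooth fibre is the connected \'etale cyclic cover of degree $r$ that trivializes $K_F$, and $b=b_d(\widetilde F)$. Its Galois group acts faithfully on $H^{d,0}(\widetilde F)$. Hence $\phi(r)\le b$, and $r$ divides $m$.

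\begin{defi}
A \emph{regular degeneration} is a projective surjective morphism $g\colon\XX\to\DD$ with connected fibres, smooth over $\DD^*$, where $\XX$ is a complex manifold with trivial canonical bundle. The central fibre $\XX_0$ may be non-reduced.
\end{defi}

\begin{teo}[\cite{BFMT}]\label{semiample}
The moduli part of an lc-trivial fibration whose boundary is effective on the generic fibre is b-semiample.
\end{teo}

\begin{teo}[{\cite{AS}, \cite[Theorem 6.4]{Kol97}}]\label{AS}
Let $(Q,\Delta)$ be a projective klt pair of dimension $q$, and let $p\in Q$. Let $L$ be a nef and big Cartier divisor with positive degree on every subvariety through $p$, and let $c>q(q+1)/2$ be rational. There is an effective $\QQ$-divisor $\Gamma\equiv cL$ such that, near $p$, the pair $(Q,\Delta+\Gamma)$ is lc with non-klt locus $\{p\}$.
\end{teo}

\begin{defi}
Let $T$ be a complex manifold and $D$ a simple normal crossing divisor. A \emph{variation of Calabi--Yau type} on $(T,D)$ is a polarizable integral variation of Hodge structure $V$ on $T\setminus D$, with unipotent local monodromies, whose last non-zero Hodge subbundle $\lambda=F^d$ has rank one. Its weight need not be $d$.
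\end{defi}

Hodge bundles always denote their canonical extensions to $T$. We put $\EE=\Hom(\lambda,F^{d-1}/F^d)$ and let
\[
\kappa\colon \TT_T(-\log D)\longrightarrow\EE
\]
be the map induced by the connection. The curvature form of $\lambda$ is, up to a universal constant, $\eta(\xi,\bar\xi)=\|\kappa(\xi)\|^2$. For $y\in T$, let $V^{\tr}_y$ be the unique simple constituent with $F^d\neq0$ of the rational limit mixed Hodge structure at $y$. We use the following standard facts \cite{Sch,CK,CKS,Kol85}.

\begin{enumerate}
\item[(H1)] Canonical extensions commute with pull-back. Near a general point of a component $\{t=0\}$ of $D$, a generator of $\det\EE$ has Hodge norm $|t|^{o(1)}$. If $T$ is projective, the bundles $\det F^p$ are nef, and integrals of powers of $\eta$ compute the intersection numbers of $\lambda$.
\item[(H2)] On a stratum of $D$, the graded piece of the monodromy weight filtration $W_\bullet$ that contains $\lambda$ is again a variation of Calabi--Yau type. Its extended Hodge filtration is induced by that of $V$. Its limit mixed Hodge structures are subquotients of those of $V$.
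\item[(H3)] The weight of $V_y^{\tr}$ exceeds that of $V$ by an integer $\ell\ge0$. Along an arc through $y$ that is not contained in $D$, a generator of $\lambda$ has squared norm comparable to $|\log|t||^{\ell}$. If $\ell=0$ and $V$ has weight $d$, then
\begin{equation}\label{lowweight}
F^{d-1}\cap W_{d-1}=0\quad\text{at }y .
\end{equation}
\end{enumerate}
To see \eqref{lowweight}, note that a class of type $(p,q)$ and weight $d-j$ comes by monodromy from a class of type $(p+j,q+j)$. For $p\ge d-1$ and $j\ge1$, the latter would be a class in $F^d$ of weight greater than $d$.

We also use Saito's theory, with right $\mathcal D$-modules. Fix $p$. On mixed Hodge modules $M$ with $F_{p-1}M=0$, the functor $M\mapsto F_pM$ is exact.

\begin{teo}[\cite{Sai88,Sai90,Sai91}]\label{saito}
The direct image of a polarizable Hodge module by a projective morphism is strict for the Hodge filtration and satisfies the relative hard Lefschetz theorem. Moreover, let $\pi\colon T\to P$ be a morphism of projective varieties, let $L$ be ample on $P$, and let $M$ be a mixed Hodge module on $T$ with $F_{p-1}M=0$. Then:
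\begin{enumerate}
\item $R^j\pi_*F_pM=F_p\mathcal H^j\pi_*M$, and $H^i(P,L\otimes R^j\pi_*F_pM)=0$ for $i>0$;
\item if $M$ is simple with support $W$, every simple summand of $\mathcal H^j\pi_*M$ with $F_p\neq0$ has support $\pi(W)$, and its $F_p$ is torsion-free on $\pi(W)$.
\end{enumerate}
\end{teo}

\section{Reduction to the moduli space}

Let $H$ be the Hilbert scheme of a projective space $\PP$. Let $H^\circ$ be a connected component of the open subset parametrizing connected smooth $d$-folds with trivial canonical bundle, embedded by a complete linear system. The quotient $\MM=[H^\circ/\operatorname{Aut}\PP]$ is a separated Deligne--Mumford stack with quasi-projective coarse space \cite{Vie}. Let $V$ be the primitive cohomology of degree $d$ of the universal family, and let $b$ be the $d$-th Betti number of its fibres. By the Bogomolov--Tian--Todorov theorem and the hard Lefschetz theorem, $H^\circ$ is smooth and $\kappa\colon\TT_\MM\to\EE$ is an isomorphism \cite{Tia,Tod}. In particular $n=\dim\MM\le b-1$.

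Take the connected Galois cover of $\MM$ that trivializes the lattice of $V$ modulo $3$, and call its group $G$. The stabilizers of this cover act trivially on $V$, hence on the tangent spaces. Its coarse space $T^\circ$ is therefore smooth, and $V$ descends to a $G$-equivariant variation on it. Choose a smooth projective equivariant compactification $T$ with simple normal crossing boundary $D=\sum D_i$. The local monodromies are quasi-unipotent and trivial modulo $3$, hence unipotent.

Let $R=\sum a_iD_i\geq0$ be the divisor of $\det\kappa$, and put
\[
D^0=\sum_{a_i=0}D_i,\qquad A=\sum_{a_i>0}(a_i-1)D_i,\qquad N=\det F^{d-1}.
\]
Since $\det\EE=N-(n+1)\lambda$ and $D-R=D^0-A$, we obtain
\begin{equation}\label{formula}
K_T+D^0+N\sim(n+1)\lambda+A .
\end{equation}

On a generically finite cover of $T$ carrying a family, $\lambda$ is the moduli part. So $\lambda$ is semiample by Theorem \ref{semiample}. It is big because $\eta>0$ on $T^\circ$. Let $T\to\widetilde P$ be the birational contraction it defines, and let
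\[
\pi\colon T\longrightarrow P=\widetilde P/G .
\]
Blowing up a stratum of $D^0$ replaces $R$ by its pull-back. After the blow-ups corresponding to the barycentric subdivision of the dual complex of $D^0$, we may therefore assume:
\begin{equation}\label{bary}
\begin{gathered}
\text{every stratum of $D^0$ lies in a component of $D^0$}\\
\text{that has the same image in $P$.}
\end{gathered}
\end{equation}

Our sections come from the space
\[
\mathcal S=H^0(T,m\lambda+A)^G .
\]
An element of $\mathcal S$ is a section of $\lambda^m$ on $\MM$. It thus gives a relative $m$-canonical form on every family of varieties in $\MM$.

\begin{teo}\label{local}
Let $\XX\subset\PP\times\DD$ be a regular degeneration whose smooth fibres lie in $H^\circ$, with $H^1(\XX_0,\OO(1))=0$. Let $\Omega$ generate $\omega_{\XX/\DD}$.
\begin{enumerate}
\item For every $\sigma\in\mathcal S$, the function $\sigma/\Omega^m$ on $\DD^*$ is holomorphic at $0$.
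\item If $\XX_0$ has canonical singularities, or is reduced with simple normal crossings, then $(\sigma/\Omega^m)(0)\neq0$ for some $\sigma\in\mathcal S$.
\end{enumerate}
\end{teo}

\begin{prop}
Theorem \ref{local} implies Theorems \ref{free} and \ref{nonvan}.
\end{prop}

\begin{proof}
Let $Z^\circ$ be the open set over which $f$ is smooth. For each divisorial component of $Z\setminus Z^\circ$, choose a general transversal disc $\DD$. Its preimage $X_\DD$ is smooth and has torsion canonical bundle. Let $\XX$ be a connected component of the associated \'etale cyclic cover, and let $\XX\to\DD'\to\DD$ be the Stein factorization. Then $\XX\to\DD'$ is a regular degeneration, and its smooth fibres are the canonical covers of those of $f$. The bundle $\omega_{\XX/\DD'}$ is contained in the pull-back of $\omega_{X_\DD/\DD}$. If the central fibre of $X_\DD$ is reduced, then $\DD'=\DD$ and the two bundles are equal.

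Pull back a sufficiently ample line bundle on $X$. It embeds the canonical covers of the fibres over $Z^\circ$ as members of a single $H^\circ$, and it embeds the finitely many degenerations above as in Theorem \ref{local}. Each $\sigma\in\mathcal S$ gives $m$-canonical forms on the canonical covers that are invariant under deck transformations. So it gives a section of $f_*\omega_{X/Z}^m$ over $Z^\circ$.

By part (1), applied to the chosen discs and to nearby parallel ones, this section extends in codimension one. Since $r\mid m$, formula \eqref{cbf} identifies $f_*\omega_{X/Z}^m$ with $\OO_Z(\lfloor m(B_Z+M_Z)\rfloor)$ in codimension one. We get global sections of this reflexive sheaf.

Part (2), applied to a constant family, shows that they have no common zero on $Z^\circ$. Both conditions in (2) are preserved by \'etale covers, so (2) also gives the last assertion of Theorem \ref{nonvan}. In Theorem \ref{free} we have $B_Z=0$ by inversion of adjunction, and $mM_Z$ is integral because the fibres are reduced. So that theorem follows too.
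\end{proof}

\section{Variation of Hodge structures and construction of sections}

\subsection{Bounding the Cartier index}
The next proposition extends to the fibres of $\pi$ the argument with roots of unity of \cite{Del,Flo}. Following the limit Hodge structure along chains of curves is an idea used in \cite{BFMT}, building on work of Green, Griffiths and Robles.

\begin{prop}\label{index}
The isomorphism class of $V^{\tr}_y$ depends only on $\pi(y)$. There is an ample line bundle $L$ on $P$ with a $G$-equivariant isomorphism $\pi^*L\simeq\lambda^{m(b)}$.
\end{prop}

\begin{proof}
Let $C$ be the normalization of a curve contracted by $\pi$. By (H2), $\lambda|_C$ is the last Hodge bundle of a variation on an open subset of $C$. It is a torsion line bundle, so it is a flat subbundle with finite monodromy. After a finite cover it lies in the fixed part of the variation, which is a constant rational Hodge substructure. Hence the $V_y^{\tr}$, for $y\in C$, form a local system of Hodge structures. Its $F^d$ is $\lambda|_C$ with its unitary flat connection. The fibres of $T\to\widetilde P$ are connected by chains of curves, and $G$ acts on $V$. This proves the first assertion.

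Choose $j$ such that $\lambda^j$ descends to $P$, and a generator $s$ of the descended bundle near $p\in P$. The $j$-th roots of $s$ form a $G$-equivariant \'etale cover of a neighbourhood of $\pi^{-1}(p)$. Continue a root along a path in this fibre from $y$ to $\gamma y$, with $\gamma\in G$, and then apply $\gamma^{-1}$. The root is multiplied by a root of unity $\zeta$.

By the Lefschetz theorem the path is homotopic to a path in a chain of curves, along which the roots of $s$ are flat. So $\zeta$ is an eigenvalue of an automorphism of the rational vector space $V_y^{\tr}$. This space has dimension at most $b$, so $\zeta^{m(b)}=1$. Thus $\lambda^{m(b)}$ has an invariant generator near each fibre of $\pi$, and it descends.
\end{proof}

\begin{lem}\label{baire}
Let $V_1,V_2$ be variations of Calabi--Yau type on a ball, with $(V_1)^{\tr}_z\simeq(V_2)^{\tr}_z$ for every $z$. Then their forms $\eta$ are equal.
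\end{lem}

\begin{proof}
At each $z$, some rational linear map $V_1\to V_2$ is a morphism of Hodge structures that is non-zero on $\lambda$. There are countably many rational maps, and being a morphism is a closed analytic condition. So one of these maps is a morphism of variations. By semisimplicity, $V_1$ and $V_2$ have a common summand containing $\lambda$. Two polarizations of this summand differ by a flat Hodge endomorphism, which acts on $\lambda$ by a constant.
\end{proof}

\subsection{Sections on a stratum}
Let $Y_1$ be either $T$ or a component of $D^0$. Let $Q$ be the normalization of $\pi(Y_1)$, let $q=\dim Q$, and keep the name $L$ for the pull-back of $L$ to $Q$. Let $V_1$ be $V$ in the first case and the variation given by (H2) in the second. We write $\EE_1,\kappa_1$ for its data.

In the second case $V_1=\gr^W_{d+\ell}$ for some $\ell$. The logarithmic connection along $Y_1$ preserves $W_\bullet$, and $\kappa$ is an isomorphism at the generic point of $Y_1$. Hence $F^{d-1}|_{Y_1}\subset W_{d+\ell}$. So in both cases there is a surjection
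\begin{equation}\label{surj}
\EE|_{Y_1}\longrightarrow\EE_1
\end{equation}
compatible with $\kappa$ and $\kappa_1$. In particular $\kappa_1$ is generically surjective. By (H1) its generic rank is the numerical dimension $q$ of $\lambda|_{Y_1}$, so $\EE_1$ has rank $q$.

Assume $q>0$. Apply Proposition \ref{index} and Lemma \ref{baire} to local sections of $Y_1\to Q$. We find that the curvature form of $V_1$ is the pull-back of a K\"ahler form $\eta_Q$ on a Zariski open subset of $Q$. The same argument shows that $\eta_Q$ does not depend on the choice of $Y_1$ with the given image.

Let $w$ be a prime divisor on a smooth model of $Q$. Near a general point of $w$, let $t$ be an equation of $w$, and let $\nu$ be a generator of the top forms with a logarithmic pole along $w$. Choose a divisor $J$ over $Y_1$ such that $\ord_J$ restricts to $e\ord_w$ on $\CC(Q)$, with $e>0$. Include $J$ in the boundary of a smooth model of $Y_1$. The pull-back of $\nu$ is a logarithmic $q$-form that does not vanish along $J$. The form $\bigwedge^q\kappa_1$ is a multiple of it, and its squared norm is a constant times $\eta_Q^q$. By (H1),
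\begin{equation}\label{adef}
\eta_Q^q=|t|^{2a(w)+o(1)}|\nu|^2,\qquad e\,a(w)=\operatorname{length}_J\operatorname{coker}\kappa_1 .
\end{equation}
The first equality shows that the number $a(w)\ge0$ depends only on $\eta_Q$ and $w$.

From now on $k=b^2+2$, so that $\pi^*L^k=\lambda^m$.

\begin{prop}\label{peak}
Let $p\in Q$. Assume that $a(w)>0$ for every divisor $w$ over $Q$ whose centre contains $p$, and that $a(w)\le1$ for every prime divisor $w\subset Q$ through $p$. Then $L^k$ has a rational section $\tau$ on $Q$ that is regular and non-zero at $p$ and satisfies
\[
\ord_w\tau>-a(w)\quad\text{for every divisor $w$ over $Q$.}
\]
\end{prop}

\begin{proof}
Cut $Y_1$ by general hyperplanes until it is generically finite over $Q$. Take a Galois closure and an equivariant log resolution $(T_1,D_1)$, and pull back $V_1$. The divisor $R_1$ of $\det\kappa_1$ is Galois invariant by \eqref{adef}. As in \eqref{formula},
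\[
K_{T_1}+D_1-R_1+N_1\sim(q+1)\lambda
\]
with $N_1$ nef. The log discrepancies of $(T_1,D_1-R_1)$ are the numbers $e\,a(w)$.

The class $N_1+\lambda$ is nef, big and invariant. Choose an invariant effective divisor $\Theta\sim_\QQ N_1+\lambda$ with $(T_1,\Theta)$ klt. Then $K_{T_1}+D_1-R_1+\Theta$ is the crepant pull-back of a divisor
\[
K_Q+\Delta\sim_\QQ\frac{q+2}{m(b)}\,L .
\]
The divisor $\Delta$ need not be effective. The log discrepancy of $w$ for $(Q,\Delta)$ is at most $a(w)$, so $\Delta\geq0$ near $p$. The components of $D_1-R_1$ with positive coefficient are those with $a=0$, and their images miss $p$. So $(Q,\Delta)$ is klt near $p$.

There is a projective klt pair, birational over $Q$, that agrees with $(Q,\Delta)$ near $p$. Indeed, on a log resolution, truncate the coefficients of the strict transform of $\Delta$ to $[0,1-\varepsilon]$, give the exceptional divisors coefficient $1-\varepsilon$, and take the log canonical model over $Q$ \cite{BCHM}. Theorem \ref{AS} gives on this model a divisor $\Gamma\equiv\frac12(q^2+q+1)L$ with an isolated lc centre at $p$.

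Let $\rho\colon Q'\to Q$ be a common log resolution. Let $\Delta'$ be the sum of the crepant transform of $\Delta$ and the pull-back of $\Gamma$. Since $q\le b-1$, we have
\[
k>q+2+\tfrac12(q^2+q+1).
\]
Hence $k\rho^*L-K_{Q'}-\Delta'$ is nef and big. By the Kawamata--Viehweg theorem, the fractional ideal $\mathcal I=\rho_*\OO(\lceil-\Delta'\rceil)$ satisfies $H^1(Q,\mathcal I\otimes L^k)=0$.

Near $p$ the sheaf $\mathcal I$ is the maximal ideal of $p$. Let $\mathcal I'$ agree with $\OO_Q$ near $p$ and with $\mathcal I$ away from $p$. Then $\mathcal I'\otimes L^k$ has a section $\tau$ that is non-zero at $p$. If the centre of $w$ is not $p$, the required inequality follows from the definition of $\mathcal I$. If the centre is $p$, it follows from $a(w)>0$.
\end{proof}

\subsection{Lifting sections}
We need the Ambro--Fujino vanishing and torsion-freeness theorem with a Hodge bundle as coefficient.

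\begin{lem}\label{AF}
Let $\NN$ be the last Hodge bundle of a variation of Calabi--Yau type on $(T,D)$. Let $D'\le D$ be reduced, and put $\FF=\omega_T(D')\otimes\NN$. Then $H^1(P,L\otimes\pi_*\FF)=0$. Every associated point of $R^1\pi_*\FF$ is the generic point of $P$ or of the image of a stratum of $D'$.
\end{lem}

\begin{proof}
Let $M$ be the intersection Hodge module of the variation, and let $p$ be its lowest Hodge index. By \cite{Sai90,Sai91},
\[
F_pM=\omega_T\otimes\NN,\qquad F_p\big(M(*D)\big)=\omega_T(D)\otimes\NN .
\]
For a set $I$ of components of $D'$, with sum $D_I$, let $M_I=M(*D_I)\subset M(*D)$. By strictness, $F_pM_I=\omega_T(D_I)\otimes\NN$. In particular $\FF=F_p(M(*D'))$, and the vanishing follows from Theorem \ref{saito}.

The module $M(*D')$ is a successive extension of the modules $M_I/\sum_{J\subsetneq I}M_J$. The $F_p$ of such a quotient is $\omega_W\otimes\NN|_W$ on each component $W$ of $\bigcap_{i\in I}D_i$. Exactly one simple constituent with support $W$ has $F_p\neq0$. It is the intersection module of the summand containing $\NN$ of the variation in (H2). By (H2) its $F_p$ is already $\omega_W\otimes\NN|_W$, so all the other constituents have $F_p=0$.

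Thus the simple constituents of $M(*D')$ with $F_p\ne0$ are supported on $T$ or on strata of $D'$. Theorem \ref{saito} and the long exact sequences of direct images now give a filtration of $R^1\pi_*\FF$ whose quotients are torsion-free sheaves on the images of these supports.
\end{proof}

\begin{cor}\label{lift}
Let $P_1\subsetneq P$ be closed, and let $Y$ be the union of the components of $D^0$ that map into $P_1$. Every $G$-invariant section of $\OO(m\lambda+A)|_Y$ extends to an element of $\mathcal S$.
\end{cor}

\begin{proof}
Put $j=m-m(b)-n-1\ge0$. The last Hodge bundle of $\bigwedge^{n+1}V\otimes V^{\otimes j}$ is $\NN=N\otimes\lambda^j$. By \eqref{formula},
\[
\OO(m\lambda+A-Y)\simeq\omega_T(D^0-Y)\otimes\NN\otimes\pi^*L .
\]
By \eqref{bary}, no stratum of $D^0-Y$ maps into $P_1$. So Lemma \ref{AF} shows that the connecting map
\[
\pi_*\big(\OO(m\lambda+A)|_Y\big)\longrightarrow R^1\pi_*\OO(m\lambda+A-Y)
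\]
is zero, and that $H^1(P,\pi_*\OO(m\lambda+A-Y))=0$. Hence sections extend from $Y$ to $T$. We then average over $G$.
\end{proof}

\section{Deformations of regular degenerations}

Let $g\colon\XX\to\DD$ be as in Theorem \ref{local}. Let $\gamma\colon\DD\to H$ be its classifying map, and put $x=\gamma(0)$.

\subsection{Unobstructedness}
We use the method of Katzarkov, Kontsevich and Pantev \cite{KKP}, with Saito's strictness theorem as the degeneration statement. For normal crossing fibres compare \cite{KN}.

\begin{prop}\label{btt}
The deformations of $\XX\subset\PP\times\DD$ over Artin local $\CC$-algebras, with $\DD$ fixed, are unobstructed. If $\XX_0$ is reduced with simple normal crossings, the same holds for the deformations that are locally trivial as deformations of $g$.
\end{prop}

\begin{proof}
Abstract deformations of $g$ are governed by the complex of Lie algebras $\mathbb T=[\TT_\XX\xrightarrow{dg}\OO_\XX]$, in degrees $0$ and $1$. Consider the graded algebra $\bigwedge^\bullet\TT_\XX[\theta]$, where vector fields have degree $1$ and $\theta$ has degree $2$. Its Dolbeault algebra is a differential Batalin--Vilkovisky algebra. The differential is $\delta=\bar\partial+\theta\iota_{dg}$, and the second operator is the divergence for a volume form on $\XX$.

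Say that $\bigwedge^i\TT_\XX\cdot\theta^j$ has level $i+j$. Then $\delta$ preserves the level, and $\operatorname{div}$ lowers it by one. After a shift, the part of level one is the Dolbeault Lie algebra of $\mathbb T$.

Contraction with the volume form identifies $(\bigwedge^\bullet\TT_\XX[\theta],\theta\iota_{dg}+\operatorname{div})$, up to signs and regrading, with
\[
\big(\Omega^\bullet_\XX[\theta],\ d-\theta\,dg\wedge\big).
\]
This complex computes the $\mathcal D$-module direct image $g_+\OO_\XX$, with $\theta=\partial_t$. The filtration by level is its Hodge filtration. By strictness, every $\delta$-cocycle of level $l$ can be completed to a $(\delta+\operatorname{div})$-cocycle by adding terms of lower level. This is the degeneration property, and it implies that the associated differential graded Lie algebra is homotopy abelian (\cite[Theorem 4.14]{KKP}; see also \cite{Iac}). The part of level one is a Lie subalgebra, and it is a direct summand as a complex. So its obstructions vanish.

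Next we lift $\OO(1)$. In a small extension, changing the lift of $g$ by $\xi\in H^1(\mathbb T)$ changes the obstruction to lifting $\OO(1)$ by $\xi\cdot c_1(\OO(1))\in H^2(\OO_\XX)$. The map $H^1(\mathbb T)\to H^2(\OO_\XX)$ is a graded piece of the Lefschetz map $\mathcal H^0g_+\OO_\XX\to\mathcal H^2g_+\OO_\XX$, which is strict and surjective. So the obstruction can be cancelled. The sections of $\OO(1)$ lift because $H^1(\XX,\OO(1))=0$.

In the normal crossing case, locally trivial deformations are governed by
\[
\TT_{\XX/\DD}\simeq\Omega^{d-1}_{\XX/\DD}(\log\XX_0).
\]
The higher direct images of this sheaf are the canonically extended Hodge bundles \cite{Ste}, so they are locally free. The map $H^2(\TT_{\XX/\DD})\to H^2(\mathbb T)$ is an isomorphism over $\DD^*$, hence it is injective. So the locally trivial obstructions vanish as well. The hard Lefschetz theorem for the canonical extensions lets us lift $\OO(1)$ as before.
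\end{proof}

\begin{cor}\label{branch}
The analytic branch $U$ of $H_{\mathrm{red}}$ at $x$ that contains $\gamma$ is smooth.
\end{cor}

\begin{proof}
Embed $H$ near $x$ in an affine space. The module $\Hom(\gamma^*\Omega^1_H,\OO_\DD)$ is the kernel of the Jacobian matrix along $\gamma$. It is therefore a subbundle of the pull-back of the ambient tangent bundle. Its rank is $\dim U$, since $H^\circ$ is smooth.

By Proposition \ref{btt}, a basis of it is given by the derivatives $\partial\Phi/\partial u_i$ of a formal map $\Phi(t,u)$ to $H$ with $\Phi(t,0)=\gamma(t)$. This map factors through the completion of $U$, and $\Phi(0,u)$ is an immersion. So the completion of $U$, which is integral, contains a smooth formal subscheme of the same dimension. The two must be equal.
\end{proof}

\subsection{Comparison with the limit Hodge bundle}
The sheaves $R^ig_*\OO_\XX\simeq R^ig_*\omega_\XX$ are locally free (\cite{Kol86}, or Saito's theory over a disc). So $h^i(\OO)$ takes its generic value at $x$, and it is constant on $U$ after shrinking. It follows that $\Omega$ extends to a generator of the relative dualizing sheaf over $U$. The fibres over $U$ are local complete intersections. Put $U^\circ=U\cap H^\circ$.

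A \emph{test arc} is a map $\alpha\colon\DD\to U$ with $\alpha(\DD^*)\subset U^\circ$, together with a lift to $T$, such that the pulled-back family $\XX_\alpha$ has a semistable resolution $\mu\colon\mathcal Y\to\XX_\alpha$. Every arc meeting $U^\circ$ becomes a test arc after a ramified base change. Let $s$ be the coordinate on a test arc. The trace $\mu_*\omega_{\mathcal Y}\to\omega_{\XX_\alpha}$ shows that $\alpha^*\lambda$ is generated by $s^c\Omega$, for an integer $c=c(\alpha)\ge0$.

Suppose that $\XX_0$ is canonical or reduced with simple normal crossings. After shrinking $U$, all its fibres are semi-log canonical. By inversion of adjunction $\XX_\alpha$ then has canonical singularities, so $c(\alpha)=0$ for every test arc. Divide a basis of a free system $|L^j|$ by $\Omega^{jm(b)}$. The resulting functions on $U$ have minimal order zero along every test arc, so they are holomorphic and have no common zero. In this case we therefore have a holomorphic map
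\begin{equation}\label{psi}
\psi\colon U\to P,\qquad \psi^*L=\OO_U\cdot\Omega^{m(b)} .
\end{equation}

We return to an arbitrary $\XX_0$. We also write $\kappa$ for the Kodaira--Spencer map of $U^\circ$, which along a test arc may have poles at $0$.

\begin{prop}\label{compare}
For every test arc, $s^{c}\,\alpha^*\EE\subset\kappa(\alpha^*\TT_U)$.
\end{prop}

\begin{proof}
Write $\Omega^i_{\log}=\Omega^i_{\mathcal Y/\DD}(\log\mathcal Y_0)$. By \cite{Ste}, $\alpha^*(F^{d-1}/F^d)$ is the primitive part of
\[
H^1(\mathcal Y,\Omega^{d-1}_{\log})=\Ext^1_{\mathcal Y}(\Omega^1_{\log},\omega_{\mathcal Y/\DD}).
\]
Apply $R\mu_*$, and compose with the pull-back $\Omega^1_{\XX_\alpha/\DD}\to R\mu_*\Omega^1_{\log}$ and with the trace. We get a map
\[
H^1(\mathcal Y,\Omega^{d-1}_{\log})\longrightarrow\Ext^1(\Omega^1_{\XX_\alpha/\DD},\OO_{\XX_\alpha})\cdot\Omega ,
\]
which is the usual identification over $\DD^*$. Given $v\in\alpha^*\EE$, write the image of $v(s^c\Omega)$ as $\xi\cdot\Omega$. Over $\DD^*$ the class $\xi$ acts on $\lambda$ as $s^cv$.

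Let $I$ be the ideal of $\XX_\alpha$ in $\PP\times\DD$. The conormal sequence is exact on the left, because $\XX_\alpha$ is a generically smooth local complete intersection over $\DD$. The obstruction to lifting $\xi$ to $\Hom(I/I^2,\OO)$ lies in $H^1(\TT_\PP|_{\XX_\alpha})$. By the Euler sequence this group injects into the free module $H^2(\OO_{\XX_\alpha})$. The obstruction vanishes over $\DD^*$ because $v$ is primitive, so it vanishes.

Finally,
\[
\Hom(I/I^2,\OO)=\Hom(\alpha^*\Omega^1_H,\OO_\DD)=\alpha^*\TT_U .
\]
For the last equality, both sides are saturated in the ambient tangent bundle, the right side by Corollary \ref{branch}, and they agree over $\DD^*$.
\end{proof}

\begin{cor}\label{bound}
Let $\{t=0\}$ be a prime divisor of $U$ near a general point. Let $\alpha$ be a test arc obtained from a general transversal disc by the base change $t=s^e$. Then
\[
\ord_s\alpha^*R\le e+n\,c(\alpha).
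\]
\end{cor}

\begin{proof}
Let $\Lambda\subset\alpha^*\TT_U$ be generated by the vector fields tangent to $\{t=0\}$. It has colength $e$. After the base change, a neighbourhood of the general point maps to $T$, and the preimage of $D$ lies in $\{s=0\}$. Hence
\[
\kappa(\Lambda)\subset\kappa\big(\alpha^*\TT_T(-\log D)\big)\subset\alpha^*\EE\subset s^{-c}\kappa(\alpha^*\TT_U).
\]
These are lattices of rank $n$. The middle inclusion has colength $\ord_s\alpha^*R$, and the composite has colength at most $e+nc$.
\end{proof}

\section{Proof of Theorem \ref{local}}

\subsection{Absence of poles}

\begin{proof}[Proof of part (1)]
We show that the meromorphic function $\sigma/\Omega^m$ is holomorphic on all of $U$. As $U$ is smooth, it suffices to check this along each divisor $\{t=0\}$. Take $\alpha$ as in Corollary \ref{bound}.

If $\alpha$ meets $R$, then $\ord_s\alpha^*A<\ord_s\alpha^*R$. Otherwise $\ord_s\alpha^*A=0$. In both cases $\ord_s\alpha^*A<e+nc$. Since $s^c\Omega$ generates $\alpha^*\lambda$ and $m\ge n$,
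\[
e\ord_t(\sigma/\Omega^m)\ \ge\ mc-\ord_s\alpha^*A\ >\ (m-n)c-e\ \ge\ -e .
\]
So the integer $\ord_t(\sigma/\Omega^m)$ is non-negative.
\end{proof}

For part (2) we have the map $\psi$ of \eqref{psi}, and we put $p=\psi(x)$. If $n=0$, a generator of $L^k$ on the point $P$ is the required section. So we assume $n>0$.

\subsection{Fibres with canonical singularities}
Assume that $\XX_0$ has canonical singularities. Then the norm of $\Omega$ is bounded \cite{Wan}. By (H3) and Proposition \ref{index}, $V_y^{\tr}$ has weight $d$ for every $y\in\pi^{-1}(p)$.

\begin{lem}\label{open}
Near $x$, the map $\psi$ is open and its fibres have dimension $\dim U-n$.
\end{lem}

\begin{proof}
Let $C$ be a component of $\psi^{-1}(p)$ through $x$. Choose a proper generically finite cover $U'\to U$, with $U'$ smooth, that maps holomorphically to $T$. We may assume that the preimage of $C\cup(U\setminus U^\circ)$ is a simple normal crossing divisor. Let $C'$ be a component that dominates $C$, and let $y\in C'$ be general.

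The Hodge structure $V^{\tr}$ is constant along $C'$. By Lemma \ref{baire}, applied with a constant variation, $\lambda$ is flat in $\gr^W_d$ along $C'$. So the derivative of $\lambda$ along a logarithmic vector field $\xi$ lies, at $y$, in $\lambda+(F^{d-1}\cap W_{d-1})$. By \eqref{lowweight}, $\kappa(\xi)$ vanishes at $y$.

Take a test arc $\alpha$ through $y$, and view $\xi$ in $\alpha^*\TT_U$. Proposition \ref{compare}, with $c=0$, gives
\[
\kappa(\xi)\in s\,\alpha^*\EE\subset\kappa(s\,\alpha^*\TT_U).
\]
So modulo $s$ the vector $\xi$ belongs to the kernel of $\kappa$ on $\alpha^*\TT_U$. This kernel has rank $\dim U-n$. The values of such vectors $\xi$ span the tangent space of $C$ at the image of $y$, so $\dim C\le\dim U-n$. As $P$ is normal of dimension $n$, the lemma follows from semicontinuity and the open mapping theorem.
\end{proof}

\begin{proof}[Proof of part (2) for canonical fibres]
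We check the hypotheses of Proposition \ref{peak} for $Y_1=T$ and $Q=P$.

At a general point of a component of $D^0$ the map $\kappa$ is injective, so the logarithm of the monodromy does not kill $\lambda$. By \eqref{lowweight}, $V^{\tr}$ has weight greater than $d$ there. By (H2) and (H3) the same holds at every point of that component. Thus $p\notin\pi(D^0)$, and $a(w)>0$ whenever the centre of $w$ contains $p$.

Let $w\subset P$ be a prime divisor through $p$, and let $e'$ be the ramification index of $\pi$ over it. If the divisors of $T$ over $w$ are not in $D$, then $a(w)=1/e'\le1$. Otherwise they have coefficient $e'a(w)$ in $R$. By Lemma \ref{open}, some divisor of $U$ maps onto an open subset of $w$. The arc $\alpha$ of Corollary \ref{bound} has order at least $e$ along $w$, hence order at least $e/e'$ along a divisor of $T$ over $w$. Therefore
\[
e\,a(w)\le\ord_s\alpha^*R\le e,
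\]
and again $a(w)\le1$.

Let $\tau$ be the section given by Proposition \ref{peak}. Its pull-back $\sigma$ to $T$ is invariant, is regular on $T^\circ$, and has order greater than $-a_i$ along $D_i$. So $\sigma\in\mathcal S$, and $(\sigma/\Omega^m)(x)\ne0$ by \eqref{psi}.
\end{proof}

\subsection{Fibres with simple normal crossings}
Assume that $\XX_0$ is reduced with simple normal crossings. By the previous case we may assume that it is singular. Then the norm of $\Omega$ is unbounded.

\begin{lem}\label{logchart}
There are a polydisc $S$, with coordinates $t,u_1,\dots,u_n$, and a holomorphic map $(S,0)\to(U,x)$ with the following properties. The pulled-back family is locally of the form $t=z_1\cdots z_l$, with the $u_i$ as further coordinates. The elements $\kappa(\partial/\partial u_i)$ form a basis of $\EE$ on $S$.
\end{lem}

\begin{proof}
Along $\gamma$ the bundle $\EE$ is the primitive part of $R^1g_*\TT_{\XX/\DD}$. By the second part of Proposition \ref{btt}, a basis of it is tangent to a formal locally trivial deformation $\Phi(t,u)$ of $\gamma$, with values in $U$.

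The map $\Phi(0,u)$ takes values in the closed analytic subspace of $U$ over which the deformation of $\XX_0$ is locally trivial \cite{FK}. By Artin's approximation theorem, it agrees to second order with a convergent map to this subspace. In coordinates on the manifold $U$, add to that map the terms of degree at most two of $\Phi(t,u)-\Phi(0,u)$. This defines $S\to U$.

The new family has smooth total space and is locally trivial over $t=0$, so it has the stated local form. It agrees with the formal family modulo $(t^2)+(u)^2$. So its logarithmic Kodaira--Spencer map at the origin is unchanged, and we conclude by shrinking $S$.
\end{proof}

\begin{proof}[Proof of part (2) for normal crossing fibres]
Put $S_0=\{t=0\}\subset S$.

\emph{Step 1: the stratum.} Near a general point of $S_0$, a cover $t=s^e$ of $S$ maps to $T$. By Lemma \ref{logchart}, the composite of its logarithmic differential with $\kappa\colon\TT_T(-\log D)\to\EE$ is surjective. The last two bundles have the same rank. So the image of the point is not in $R$, and the logarithmic differential is surjective. Hence $S_0$ maps generically submersively to a stratum $W$ of $D^0$. We have $W\neq T$ because the norm of $\Omega$ is unbounded.

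Put $P_1=\pi(W)$. Let $Q$ be its normalization, and let $Y$ be as in Corollary \ref{lift}. By \eqref{bary}, $W$ lies in a component of $Y$ that dominates $P_1$. The map $\psi$ induces a map $S_0\to Q$. Let $p'$ be the image of the origin.

\emph{Step 2: a section on $Q$.} If $Q$ is a point, let $\tau$ be a generator of $L^k$ on it. Assume now that $q=\dim Q>0$. The construction of \eqref{surj} applies to $S_0\subset S$, and it shows that $\kappa_1$ is surjective at every point of $S_0$. So the curvature form of the limit variation on $S_0$ is smooth and of constant rank. By Lemma \ref{baire} it is generically the pull-back of $\eta_Q$, so the rank is $q$.

Choose a $q$-dimensional submanifold $\Sigma\subset S_0$ through the origin on which this form is positive. No curve in $\Sigma$ is contracted in $Q$, since by Proposition \ref{index} and Lemma \ref{baire} the form would vanish on it. So $(\Sigma,0)\to(Q,p')$ is finite and open, and $\eta_Q^q$ pulls back to a smooth positive volume form.

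Let $w$ be a divisor over $Q$ whose centre contains $p'$. It is dominated by a divisor over $\Sigma$, with some ramification index $e$. By the first equality in \eqref{adef}, $e\,a(w)$ is the log discrepancy of that divisor over the manifold $\Sigma$. Hence $a(w)>0$, and $a(w)=1/e$ if $w$ is a divisor on $Q$. Proposition \ref{peak} gives a rational section $\tau$ of $L^k$, regular and non-zero at $p'$.

\emph{Step 3: a section on $Y$.} Let $Y_1$ be a component of $Y$ that dominates $P_1$, and let $J\subset Y_1$ be a prime divisor. If $J$ dominates $P_1$, the pull-back of $\tau$ has no pole along $J$. Otherwise $\ord_J$ restricts to $e\ord_w$ for some divisor $w$ over $Q$. Put $a_J=a_i$ if $J$ lies in another component $D_i$ of $D$, and put $a_J=1$ if it lies in none. By \eqref{surj} and \eqref{adef},
\[
e\,a(w)=\operatorname{length}_J\operatorname{coker}\kappa_1\le a_J .
\]
Hence $\ord_J\tau>-a_J$, that is, $\ord_J\tau\ge1-a_J$.

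So $\tau$ pulls back to a section of $\OO(m\lambda+A)|_{Y_1}$. This section vanishes on every component of $Y_1\cap(D^0-Y_1)$ that does not dominate $P_1$. On the components of $Y$ that do not dominate $P_1$ we take the zero section.

These sections agree on the double locus of $Y$. On a component of it that dominates $P_1$, both restrictions are the pull-back of $\tau$. On any other component both are zero. Since $Y$ has simple normal crossings, they glue to a section of $\OO(m\lambda+A)|_Y$, and this section is $G$-invariant.

\emph{Step 4: conclusion.} By Corollary \ref{lift} the section extends to some $\sigma\in\mathcal S$. By the proof of part (1), $\sigma/\Omega^m$ is holomorphic on $U$, hence on $S$. A general point of $S_0$ maps to $W\setminus\operatorname{Supp}A$, where $\sigma$ is the pull-back of $\tau$. So $\sigma$ agrees with the pull-back of $\tau$ on $S_0$ near the origin. Since $\tau(p')\ne0$, formula \eqref{psi} gives $(\sigma/\Omega^m)(x)\neq0$.
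\end{proof}

This proves Theorem \ref{local}, and with it Theorems \ref{free} and \ref{nonvan}.

\begin{oss}
The essential use of the smoothness of $X$ is Corollary \ref{branch}. For a singular minimal model, the branch of the Hilbert scheme that contains the degeneration may be singular. We do not know whether the sections in $\mathcal S$ are then free of poles.
\end{oss}

\end{document}
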